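\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Main}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}[1]{\mathcal #1}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\V}{\overline V}
\newcommand{\no}[1]{{:\!#1\!:}}

\begin{document}

\title[Renormalization by Push-Forward]{Renormalization by Push-Forward:\\
A Short Proof of Power Counting on Curved Space-Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brunetti and Fredenhagen that
polynomial scalar interactions have the same perturbative classification on
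every smooth globally hyperbolic space-time as on Minkowski space. The scaling
parameter is treated as one more coordinate. A rescaled time-ordered function
is then a power of this parameter times a polynomial in its logarithm, with
coefficients that continue as distributions through zero. Renormalization
becomes a finite part in one variable followed by a push-forward. The induction
closes by the rules for wave front sets alone, with no convergence estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the perturbation theory of Epstein and Glaser \cite{EG}, causality
determines the time-ordered product of $n$ Wick polynomials from those with
fewer factors, except on the small diagonal $\Delta_n\subset M^n$, where all
points coincide. To renormalize is to extend its numerical coefficients to
$\Delta_n$. On Minkowski space translation invariance reduces $\Delta_n$ to a
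point, and Steinmann's scaling degree \cite{St} counts the possible extensions.
On a curved space-time one must extend to a submanifold. One must also control
the wave front set of the result, since it is a factor in the products of the
next order.

Brunetti and Fredenhagen \cite{BF} solved this problem. We reprove their
principal result in the following precise form, whose terms are recalled in
Section 3.

\begin{Main}
Let $M$ be a smooth globally hyperbolic space-time of dimension $d\ge2$, and
let $\omega$ be a quasi-free Hadamard state of the Klein--Gordon field. There
are time-ordered products of Wick polynomials which have the properties
{\bf P1--P5} and satisfy, for all $n\ge2$ and $l\in\N_0^n$,
\begin{equation}\label{power}
\sd_{\Delta_n}\omega\bigl(T(\no{\varphi^{l_1}(x_1)}\cdots
\no{\varphi^{l_n}(x_n)})\bigr)\le\sigma(l):=\frac{d-2}{2}\sum_i l_i .
\end{equation}
Every such system with fewer than $n$ factors can be continued to $n$ factors.
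The freedom in doing so is exactly the addition, to these expectation values,
of a symmetric family of counterterms of order at most $\sigma(l)-(n-1)d$.
Hence polynomial interactions are classified as on $d$-dimensional Minkowski
space.
\end{Main}

The proof in \cite{BF} takes the bound \eqref{power} as its induction
hypothesis. This bound concerns a family of rescaled distributions in the
H\"ormander topology. To propagate it one introduces two microlocal scaling
degrees, proves their invariance and their equality, and estimates a dyadic
series with Taylor subtractions. Dang \cite{D1,D2} gave a detailed treatment
with a single notion of scaling and a continuous partition of unity. It rests
on boundedness theorems for the H\"ormander topology. Hollands and Wald
\cite{HW}, who obtain local covariance as well, expand in the scaling
parameter. They extend the expansion terms by Minkowski space methods and the
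remainder by a convergence argument. An analytic regularization in four
dimensions is developed in \cite{GHP}.

We replace the bound by an identity. In a chart, our induction hypothesis on a
time-ordered function $t$ is
\begin{equation}\label{idea}
t(x+\lambda\xi_1,\dots,x+\lambda\xi_n)
=\lambda^{-s}\sum_{b=0}^{N}(\log\lambda)^b\,U_b(\lambda,x,\xi),
\qquad\lambda>0 .
\end{equation}
The $U_b$ are distributions defined \emph{across} $\lambda=0$, whose wave front
sets are conormal over $\xi_1=\dots=\xi_n$. There is no remainder term.
Changing coordinates now means pulling back the $U_b$, and multiplying means
multiplying the $U_b$. Moreover, \eqref{idea} is a formula for $t$ in polar
coordinates with radius $\lambda$, in which the whole divergence sits in
explicit functions of $\lambda$. We take their finite parts and push forward.
One computation with covectors shows that the result is again of the form
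\eqref{idea}. This is Theorem \ref{ext}, which replaces the extension theory of
Sections 5 and 6 of \cite{BF}. The bound \eqref{power}, in the microlocal sense
of \cite{BF}, is read off at the end.

Several ingredients are borrowed. Sections 2--4 follow \cite{EG,BF} and Stora's
form of the induction (see \cite{PS}); we include proofs so as to use no result
of \cite{BF}. Smooth dependence on the scale down to zero is the idea behind
the expansion of \cite{HW}. Dang \cite{D2} already treats $\lambda$ as a
variable and integrates over scales. These two papers are the closest to ours.
Asymptotic expansions in powers and logarithms are studied in
\cite[Chap.~9]{D1} and \cite{DW}. Radial finite parts are classical for
homogeneous distributions \cite[Sect.~3.2]{H}; for their use in renormalization
see \cite{NST,EHP}. The variables $(\lambda,x,\xi)$ are a variant of the
deformation to the normal cone, familiar from pseudodifferential calculus
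\cite{DS,EY}, on which homogeneous distributions are extended in \cite{C}. What
we believe to be new is the exact hypothesis \eqref{idea}, together with the
observation that the push-forward reproduces it.

Section 2 treats the free field, and Section 3 lists the requirements on
time-ordered products. Section 4 carries out the induction step outside
$\Delta_n$. Section 5 contains the new argument, and Section 6 completes the
proof.

\section{Free Fields and Wave Front Sets}

\subsection{Microlocal calculus and Hadamard states}

We write $J^\pm$ for the causal future and past, and $\V_\pm$ for the closed
future and past cones of covectors. A covector on $M^n$ lies in $\V_\pm^n$ if
all its components lie in $\V_\pm$. By a \emph{covector of} a distribution $u$
we mean an element of $\WF(u)$. We use three standard rules
\cite[Thms.~8.2.10, 8.2.4, 8.2.13]{H}, in which $F$ is a smooth map.

\begin{itemize}
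\item[\bf M1.] {\bf Product.} Consider the nonempty sums of covectors of
$u_1,\dots,u_m$ over a common point, with at most one term from each factor. If
none of them vanishes, then $u_1\cdots u_m$ exists, and its covectors are among
these sums.
\item[\bf M2.] {\bf Pull-back.} If $F^*k\ne0$ for all covectors $k$ of $u$, then
$F^*u$ exists and $\WF(F^*u)\subset F^*\WF(u)$, with equality for a submersion.
\item[\bf M3.] {\bf Push-forward.} Let $F$ be proper on $\supp u$, and let $k$
be a covector of $F_*u$ over $y$. Then at some point of
$F^{-1}(y)\cap\supp u$ the pull-back $F^*k$ is zero or a covector of $u$.
\end{itemize}

Let $\mathscr D'_\Gamma$ be H\"ormander's space of distributions with wave
front set in a closed cone $\Gamma$. The three operations are the sequentially
continuous extensions to these spaces of the operations on smooth functions,
so they obey the same identities. The rules hold, with the same proofs, if one
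of the distributions takes values in a Hilbert space.

Let $\mathfrak A$ be the $*$-algebra of the field $\varphi$, with
$(\Box+m^2+\kappa R)\varphi=0$ and $[\varphi(x),\varphi(y)]=iE(x,y)$, where
$E=E_{\rm ret}-E_{\rm adv}$. A quasi-free state $\omega$ is \emph{Hadamard}
\cite{R} if its two-point function satisfies
\begin{equation}\label{had}
\WF(\omega_2)=\{(x,k;y,-k')\ |\ (x,k)\sim(y,k'),\ k\in\V_+\setminus0\}.
\end{equation}
Here $\sim$ means that $k$ is null and cotangent to a null geodesic from $x$ to
$y$, possibly reduced to a point, and that $k'$ is its parallel transport. The
sign in the Fourier transform is chosen so that the Minkowski vacuum satisfies
\eqref{had}.

On the tube where $\im z$ is past timelike, the function
$Q(z)=\sum_{i\ge1}(z^i)^2-(z^0)^2$ omits $(-\infty,0]$. Let $W_0$ and $W_1$ be
the boundary values on $\R^d$ of $Q^{1-d/2}$ and $\log Q$. Their covectors lie
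in $\V_+$ \cite[Thm.~8.1.6]{H}, and
\begin{equation}\label{hom}
W_0(\lambda z)=\lambda^{2-d}W_0(z),\qquad
W_1(\lambda z)=W_1(z)+2\log\lambda\qquad(\lambda>0).
\end{equation}
For $x,y$ near $p\in M$, let $z(x,y)\in\R^d$ be the components of
$\exp_y^{-1}x$ in a smooth, time-oriented orthonormal frame. The following is
the traditional form of the Hadamard condition \cite{KW,R}. We recall its
derivation in order to cover all $d\ge2$.

\begin{Lemma}\label{form}
Near $(p,p)$ we have $\omega_2=v_0W_0(z)+v_1W_1(z)+w$ with smooth $v_0,v_1,w$.
\end{Lemma}

\begin{proof}
Let $R_\alpha$ be the difference of the retarded and advanced Riesz
distributions on $\R^d$. By Hadamard's expansion \cite[Sect.~2.5]{BGP} there
are smooth functions $H_j$ near $(p,p)$ such that
$E-\sum_{j\le N}H_jR_{2+2j}(z)$ is of class $C^k$, for any given $k$, once $N$
is large. We have $QR_\alpha=-\alpha(\alpha-d+2)R_{\alpha+2}$
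\cite[Sect.~1.2]{BGP}. The distribution $R_d$ is a multiple of
$\operatorname{sgn}(z^0)\theta(-Q)$, hence of $\im W_1$. For $d\ge3$ the
massless Minkowski commutator function $R_2$ is a multiple of $\im W_0$. So
$R_{2+2j}$ is a multiple of $Q^{j+1-d/2}\im W_1$ if $d$ is even and
$2+2j\ge d$, and of $Q^j\im W_0$ otherwise. Borel's lemma, applied in the
variable $Q$, gives smooth $v_0,v_1$ with
$iE\equiv\sum_jv_j(W_j-\overline{W_j})(z)$ modulo smooth functions. Thus
\[
\omega_2(x,y)-\sum_jv_jW_j(z)\equiv\omega_2(y,x)-\sum_jv_j\overline{W_j}(z).
\]
Over $(p,p)$ the covectors of the left side are $(k,-k)$ with $k\in\V_+$, and
those of the right side have $k\in\V_-$. Hence there are none.
\end{proof}

\subsection{Wick polynomials}

Let $\C H$ be the GNS space of $\omega$, with cyclic vector $\Omega$, and let
$\C D_0=\mathfrak A\Omega$. For real $h$ the operator $\varphi(h)$ is
essentially self-adjoint on $\C D_0$. The algebra $\mathfrak A$ also acts on the
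intersection $\C D^*$ of the domains of the adjoints of its elements. Let
$\C D$ be the set of $\Psi\in\C D^*$ for which every
\[
\Psi_m(x_1,\dots,x_m)=\no{\varphi(x_1)\cdots\varphi(x_m)}\,\Psi
\]
is an $\C H$-valued distribution with covectors in $\V_-^m$. It contains
$\Omega$, by \eqref{had} and the inequality
$\|\Omega_m(f_1\otimes\dots\otimes f_m)\|^2\le m!\prod\omega_2(\bar f_i,f_i)$.

For $j\in\N_0^n$ we define
$\Phi_j(x)=\no{\varphi^{j_1}(x_1)\cdots\varphi^{j_n}(x_n)}/j!$ on $\C D$ by
pulling back $\Psi_{|j|}/j!$ along the map which repeats $x_i$ exactly $j_i$
times. By {\bf M2}, $\Phi_j\Psi$ exists and has covectors in $\V_-^n$. We call
a distribution on $M^n$ a \emph{multiplier} if it has no covector in $\V_+^n$.
For a matrix $\nu$ of nonnegative integers, let $\bar\nu$ be the list of its
row sums and column sums, and put
$\omega^\nu(x,y)=\prod_{i,i'}\omega_2(x_i,y_{i'})^{\nu_{ii'}}/\nu_{ii'}!$.
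Terms with a negative index are understood to be zero.

\begin{Lemma}\label{wick}
If $u$ is a multiplier, then $u\Phi_j$ is an operator-valued distribution which
leaves $\C D$ invariant. In particular $\C D\supset\C D_0$ is dense. For
multipliers $u$ on $M^m$ and $v$ on $M^n$,
\begin{equation}\label{wickf}
u(x)\Phi_j(x)\;v(y)\Phi_{j'}(y)
=\sum_\nu u(x)v(y)\,\omega^\nu(x,y)\,\Phi_{(j,j')-\bar\nu}(x,y).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\Psi\in\C D$. The product $u\Phi_j\Psi$ exists by {\bf M1}. Now apply the
right side of \eqref{wickf} to $\Psi$. The covectors of $\omega_2$ and of
$\Phi\Psi$ have their $y$-components in $\V_-$. So if a sum of covectors of
$v$, of the factors $\omega_2$ and of $\Phi\Psi$ has vanishing $y$-components,
it involves neither $v$ nor any $\omega_2$, and its $x$-part lies in
$\V_-^m\setminus0$. Therefore the products exist by {\bf M1}. By {\bf M3}, for
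$u=1$ smearing in $y$ leaves a distribution with covectors in $\V_-^m$.

Take $u=1$ and $j=(1,\dots,1)$. Smear in $x$ with a product of test functions,
pair with $\Xi\in\C D_0$, and let the first factor on the left act on $\Xi$.
For $v=1$ and $j'=(1,\dots,1)$, the resulting identity of distributions in $y$
is Wick's theorem in $\mathfrak A$. Pulling it back and multiplying by $v$
gives it for all $j'$ and $v$. It says that a smeared vector
$\Psi'=(v\Phi_{j'})(f)\Psi$ lies in $\C D^*$, and that $\Psi'_m$ is given by
the right side of \eqref{wickf}. Hence $\Psi'\in\C D$. Pulling back in $x$ and
multiplying by $u$ gives \eqref{wickf} in general.
\end{proof}

The next lemma serves only to identify our domain with the microlocal domain of
smoothness used in \cite{BF}.

\begin{Lemma}
A vector $\Psi\in\C H$ lies in $\C D$ if and only if the function
$h\mapsto e^{\omega_2(h,h)/2}e^{i\varphi(h)}\Psi$ of real test functions has
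Taylor expansions at $0$ of all orders $m$ with the following properties. The
$m$-th coefficient is a symmetric distribution with covectors in $\V_-^m$, and
the remainder is $o(p_m(h)^m)$ for a continuous seminorm $p_m$.
\end{Lemma}

\begin{proof}
Given such expansions, pair them with vectors of $\C D_0$, compare coefficients
along rays, and polarize. This shows that $\Psi\in\C D^*$ and that the
coefficients are $i^m\Psi_m/m!$.

Conversely, let $\Psi\in\C D$. The operators
$X(h)=\varphi(h)\otimes1+1\otimes\overline{\varphi(h)}$ on
$\C D\otimes\overline{\C D}$ (conjugate space) are symmetric and commute. With
$\Theta=\Psi\otimes\overline\Omega$, the function $F(h)=\|X(h)^m\Theta\|^2$ is
convex, because its second derivative in the direction $h'$ is
$2m(2m-1)\|X(h)^{m-1}X(h')\Theta\|^2$. So $F^{1/2m}$ is a seminorm. It is
bounded on bounded sets, hence continuous. Since the odd moments of $\omega$
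vanish, the binomial formula gives $\|\varphi(h)^m\Psi\|\le F(h)^{1/2}$. By the
spectral theorem this also bounds the remainder of $e^{i\varphi(h)}\Psi$ after
order $m-1$. Now multiply by the series of $e^{\omega_2(h,h)/2}$.
\end{proof}

\section{Defining Properties of Time-Ordered Products}

By multilinearity it suffices to define the time-ordered products $T_l$,
$l\in\N_0^n$, of the monomials $\no{\varphi^{l_i}(x_i)}/l_i!$. Put
$t_l=(\Omega,T_l\Omega)$. The empty product is $1$, and $T_l=\Phi_l$ for $n=1$.
For a nonempty proper subset $I\subset\{1,\dots,n\}$ define the open set
\[
\C C_I=\{x\in M^n\ |\ x_i\notin J^-(x_j)\text{ for }i\in I,\ j\in I^c\}.
\]
A \emph{line} over $x\in M^n$ is a covector with just two nonzero components
$k_i$ and $k_j$, where $x_i\in J^+(x_j)$ and
$(x_i,k_i;x_j,k_j)\in\WF(\omega_2)$. Let $\Gamma_n$ be the set of nonzero
finite sums of lines. This is the cone described by immersed graphs in
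\cite{BF}, with the edges oriented as in \cite{HW}. The requirements are:

\begin{itemize}
\item[\bf P1.] {\bf Well-posedness.} $T_l$ is an operator-valued distribution
on $\C D$ which leaves $\C D$ invariant.
\item[\bf P2.] {\bf Symmetry.} $T_l(x)$ is unchanged when $l$ and $x$ are
permuted together.
\item[\bf P3.] {\bf Causality.} $T_l(x)=T_{l_I}(x_I)\,T_{l_{I^c}}(x_{I^c})$ on
$\C C_I$.
\item[\bf P4.] {\bf Spectrality.} $\WF(t_l)\subset\Gamma_n$.
\item[\bf P5.] {\bf Wick expansion.} $T_l=\sum_jt_{l-j}\Phi_j$.
\end{itemize}

\begin{Lemma}\label{cone}
$\Gamma_n$ does not meet $\V_+^n$. Over $\Delta_n$ it consists of all nonzero
conormal covectors, that is, those with $\sum k_i=0$.
\end{Lemma}

\begin{proof}
Let $k\in\V_+^n$ be a sum of lines. Suppose that some of the lines join
distinct points, and let $q$ be causally minimal among their earlier endpoints.
Then $\sum_{x_i=q}k_i\in\V_-\setminus0$, which is impossible. So all lines join
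coinciding points, and $\sum_{x_i=q}k_i=0$ for every $q$. This forces $k=0$.
Over $\Delta_n$ lines of both orientations are allowed, and the null covectors
span the cotangent space.
\end{proof}

If we take {\bf P5} as the definition of $T_l$, then {\bf P4} implies {\bf P1}
by Lemmas \ref{wick} and \ref{cone}. It therefore remains to construct the
$t_l$.

The scaling degree in \eqref{power} is defined as follows. For $0<\lambda\le1$
put
\[
t_{(\lambda)}(x,\xi)=t(\exp_x\lambda\xi_1,\dots,\exp_x\lambda\xi_n).
\]
Then $\sd_{\Delta_n}t\le\sigma$ means that there are a star-shaped
neighbourhood $B$ of the zero section of $T_{\Delta_n}M^n$ and a closed cone
$\Gamma$ over $B$ with two properties. First, $\Gamma$ is conormal to
$T\Delta_n=\{\xi_1=\dots=\xi_n\}$ at the points of this submanifold. Second,
$t_{(\lambda)}\in\mathscr D'_\Gamma(B)$, and
$\lambda^{\sigma'}t_{(\lambda)}\to0$ in this space as $\lambda\to0$, for all
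$\sigma'>\sigma$. The condition is local in $x$.

Finally, a \emph{counterterm of order at most $\rho$} is a distribution
supported on $\Delta_n$ which in charts has the form
\begin{equation}\label{ct}
\sum_{|\alpha|\le\rho}c_\alpha(x_n)\,
\partial^\alpha\delta(x_1-x_n,\dots,x_{n-1}-x_n)
\end{equation}
with smooth $c_\alpha$. For $\rho<0$ it is zero.

\section{The Induction Step Outside the Small Diagonal}

Let $n\ge2$, and assume {\bf P1--P5} for fewer than $n$ factors. By
\eqref{wickf} we have $T_{l_I}T_{l_{I^c}}=\sum_ju^I_{l-j}\Phi_j$ on all of
$M^n$, where
\begin{equation}\label{uI}
u^I_l=\sum_\nu t_{(l-\bar\nu)_I}(x_I)\;t_{(l-\bar\nu)_{I^c}}(x_{I^c})\;
\omega^\nu(x_I,x_{I^c}).
\end{equation}
So {\bf P3} for $n$ factors says that $t_l=u^I_l$ on $\C C_I$ for all $l$
and $I$.

\begin{Prop}\label{off}
There is a unique distribution $t^0_l$ on $M^n\setminus\Delta_n$ which equals
$u^I_l$ on every $\C C_I$. The family $(t^0_l)$ is symmetric, and
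$\WF(t^0_l)\subset\Gamma_n$.
\end{Prop}

\begin{proof}
The sets $\C C_I$ cover $M^n\setminus\Delta_n$: choose $q$ causally maximal
among the $x_i$ and take $I=\{i\ |\ x_i=q\}$. Write $T^I=T_{l_I}(x_I)$. On
$\C C_I\cap\C C_J$, property {\bf P3} for fewer factors gives
\[
T^IT^{I^c}=T^{I\cap J}\,T^{I\setminus J}\,T^{J\setminus I}\,T^{(I\cup J)^c}.
\]
The arguments of the two middle factors are causally unrelated, and $\omega_2$
is symmetric at such points. So these factors commute by \eqref{wickf}, and the
expression equals $T^JT^{J^c}$. Hence the $u^I_l$ agree on overlaps. Symmetry
follows from uniqueness. On $\C C_I$ each covector of a factor $\omega_2$ in
\eqref{uI} is a line, so {\bf M1} gives the last claim.
\end{proof}

\section{Weights and the Extension of Distributions}

\subsection{The weight of a distribution}

Fix a chart at $p\in M$. For $x\in\R^d$ and $\xi\in(\R^d)^n$ we abbreviate
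$x+\lambda\xi=(x+\lambda\xi_1,\dots,x+\lambda\xi_n)$. In the space of the
variables $(\lambda,x,\xi)$, where $\lambda$ takes both signs, let
\[
Z=\{\xi_1=\dots=\xi_n\},\qquad o=(0,p,0)\in Z .
\]
We call a distribution $U$ near $o$ \emph{admissible} if its covectors over $Z$
are conormal to $Z$, that is, of the form $\sum\kappa_i\,d\xi_i$ with
$\sum\kappa_i=0$. Since wave front sets are closed, it follows that
\begin{equation}\label{star}
\text{near $o$, every covector of $U$ has a nonzero $d\xi$-part.}
\end{equation}

\begin{Def}
A distribution $t$ defined near $(p,\dots,p)$ has \emph{weight}
$s\in\mathbb Z$ at $p$ if there are finitely many admissible $U_b$ such that,
near $o$ and for $\lambda>0$,
\begin{equation}\label{wt}
t(x+\lambda\xi)=\lambda^{-s}\sum_{b\ge0}(\log\lambda)^b\,U_b(\lambda,x,\xi).
\end{equation}
It has weight $s$ if this holds at every $p$.
\end{Def}

Weight $s$ implies weight $s+1$. It is preserved by sums, by multiplication
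with smooth functions and by permutation of the arguments.

\begin{Lemma}\label{inv}
The definition does not depend on the chart. It is also unchanged if
$x+\lambda\xi_i$ is replaced by $\exp_x\lambda\xi_i$.
\end{Lemma}

\begin{proof}
In both cases $x+v$ is replaced by a smooth map $e(x,v)$ with $e(x,0)=x$ and
$\partial_ve(x,0)$ invertible. Then
\[
e(x,\lambda\xi_i)=x+\lambda\eta_i,\qquad
\eta_i=\int_0^1\partial_ve(x,\mu\lambda\xi_i)\,\xi_i\,d\mu .
\]
The map $(\lambda,x,\xi)\mapsto(\lambda,x,\eta)$ is a diffeomorphism near $o$
which preserves $o$, $\lambda$ and $Z$.
\end{proof}

\subsection{Products}

\begin{Prop}\label{prod}
If $t'(x_I)$ and $t''(x_{I^c})$ are multipliers of weights $s'$ and $s''$, then
$t't''\omega^\nu(x_I,x_{I^c})$ has weight $s'+s''+(d-2)\sum\nu_{ij}$.
\end{Prop}

\begin{proof}
We first treat $\omega_2$. Write $z(x_1,x_2)=A(x_1,x_2)(x_1-x_2)$ with a smooth
matrix $A$. Then $A(q,q)$ maps $T_qM$ isometrically to Minkowski space and
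preserves the time orientation. We have
\[
z(x+\lambda\xi)=\lambda\zeta,\qquad\zeta=A(x+\lambda\xi)(\xi_1-\xi_2).
\]
On $Z$ we find $d\zeta=A(q,q)(d\xi_1-d\xi_2)$, where $q=x+\lambda\xi_1$. So
$\zeta$ is a submersion near $o$. Lemma \ref{form} and \eqref{hom} give
\[
\omega_2(x+\lambda\xi)=\lambda^{2-d}\Bigl[v_0W_0(\zeta)
+\lambda^{d-2}\bigl(v_1W_1(\zeta)+w\bigr)+2\lambda^{d-2}v_1\log\lambda\Bigr],
\]
with $v_0,v_1,w$ evaluated at $x+\lambda\xi$. By {\bf M2}, the covectors of the
coefficients over $Z$ are $\kappa\,(d\xi_1-d\xi_2)$ with
$\kappa\in\V_+\setminus0$ at $q$. Thus $\omega_2$ has weight $d-2$.

Now take one coefficient from the expansion \eqref{wt} of each factor, and
consider a sum of their covectors over a point of $Z$. In
$\sum_{i\in I}\kappa_i$, the terms from $t'$ and $t''$ contribute zero, while
each term from an $\omega_2$ contributes an element of $\V_+\setminus0$. A
vanishing sum therefore involves no $\omega_2$. It cannot involve $t'$ or $t''$
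either, since their covectors occupy different $d\xi_i$. So the condition in
{\bf M1} holds at $o$, hence near $o$, and the product of the coefficients is
admissible. It remains to multiply the expansions.
\end{proof}

\subsection{Extension by push-forward}

Centre the chart at $p=0$. Let $\Delta$ be the diagonal of $(\R^d)^n$, and let
$D=(n-1)d$ be its codimension. We call a smooth function $f$ on
$(\R^d)^n\setminus\Delta$ \emph{invariant} if $f(a+r\xi)=f(\xi)$ for all
$a\in\R^d$ and $r>0$.

\begin{Thm}\label{ext}
Let $u$ have weight $s$ at $p$, and let $f$ be invariant. Then, near
$(p,\dots,p)$, the product $fu$ has an extension across $\Delta$ which has
weight $s$ at all points near $p$.
\end{Thm}

\begin{proof}
\emph{One variable.} Put $m=s+1-D$. For each $b$ there is a distribution $h_b$
on $\R$ which vanishes for $r<0$, equals $r^{-m}(\log r)^b$ for $r>0$, and
satisfies
\begin{equation}\label{fp}
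h_b(\lambda r)=\lambda^{-m}\sum_c(\log\lambda)^c\,h_{bc}(r),\qquad\lambda>0,
\end{equation}
with finitely many distributions $h_{bc}$. For $m\le0$ take the function
itself. For $m>0$ take $h_b=\partial_r^m[\theta(r)P(\log r)]$, where $P$ is a
polynomial with $\partial(\partial-1)\cdots(\partial-m+1)P(\tau)=\tau^b$. Such
a $P$ exists because each factor is surjective on polynomials.

\emph{The extension.} Let $U_b$ be the coefficients of $u$ in \eqref{wt}, on a
neighbourhood of $o$ where \eqref{star} holds. Choose
$\chi\in C_c^\infty(\R^d)$ and $\vartheta\in C_c^\infty(0,\infty)$, both
supported close to $0$, with $\int\chi=1=\int\vartheta(r)\,dr/r$. Put
\[
\psi(\xi)=f(\xi)\,\chi(\xi_n)\,\vartheta\bigl(|(\xi_i-\xi_n)_{i<n}|\bigr).
\]
The support of $\psi$ is compact, close to $0$ and disjoint from $\Delta$.
Since $f$ is invariant,
\begin{equation}\label{one}
\int_0^\infty\!\!\int_{\R^d}\psi\Bigl(\frac{y-a}{r}\Bigr)
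\frac{da\,dr}{r^{d+1}}=f(y),\qquad y\notin\Delta .
\end{equation}
Let $\beta(r,a,\xi)=a+r\xi$. For $\xi\in\supp\psi$ we have
$|r|+|a|\le C|\beta(r,a,\xi)|$. So $\beta$ is proper there, and it takes values
in $\Delta$ only for $r=0$. Near $0$ we define, using Lebesgue measures,
\begin{equation}\label{def}
t=\sum_b\beta_*\bigl[h_b(r)\,\psi(\xi)\,U_b(r,a,\xi)\bigr].
\end{equation}
The products exist by {\bf M1} and \eqref{star}. Outside $\Delta$ only $r>0$
contributes, and there the brackets add up to $r^{D-1}\psi(\xi)\,\beta^*u$. The
push-forward of $\theta(r)r^{D-1}\psi(\xi)$ is the left side of \eqref{one}.
Hence $t=fu$ outside $\Delta$.

\emph{The weight.} To compute $t(x+\lambda\eta)$ for $\lambda>0$, substitute
$(\lambda r,x+\lambda a)$ for $(r,a)$ in \eqref{def}. The Jacobians give the
factor $\lambda^{1+d-nd}=\lambda^{1-D}$. With \eqref{fp} we obtain
$t(x+\lambda\eta)=\lambda^{-s}\sum_c(\log\lambda)^c\,U'_c(\lambda,x,\eta)$,
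where
\[
U'_c=\sum_b\beta_*\bigl[h_{bc}(r)\,\psi(\xi)\,
U_b(\lambda r,x+\lambda a,\xi)\bigr]
\]
and $\beta$ now denotes the map
$(\lambda,x,r,a,\xi)\mapsto(\lambda,x,a+r\xi)$. The substitution in $U_b$ does
not change the $d\xi$-part of a covector, and this part is nonzero by
\eqref{star}. By {\bf M2} and {\bf M1}, $U'_c$ is therefore defined for all
small $(\lambda,x,\eta)$, including $\lambda\le0$. Moreover, a covector of the
bracket with zero $d\xi$-part comes from $h_{bc}$ alone, so it is a multiple
of $dr$.

Let $\ell\,d\lambda+k\,dx+\sum\kappa_i\,d\eta_i$ be a covector of $U'_c$ over
$Z$. Its base point has preimages in the support only at $r=0$, where its
pull-back is
\[
\ell\,d\lambda+k\,dx+\Bigl(\sum\kappa_i\Bigr)da
+\Bigl(\sum\kappa_i\cdot\xi_i\Bigr)dr .
\]
This has no $d\xi$-part, so by {\bf M3} it is a multiple of $dr$. Thus
$\ell=0$, $k=0$ and $\sum\kappa_i=0$. Hence $U'_c$ is admissible near
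$(0,q,0)$ for every small $q$.
\end{proof}

\subsection{Weight and scaling degree}

\begin{Prop}\label{sd}
If $t$ has weight $s$, then its covectors over $\Delta_n$ are conormal, and
$\sd_{\Delta_n}t\le s$.
\end{Prop}

\begin{proof}
For $\lambda>0$ the map $x+\lambda\xi$ is a submersion. At $(\lambda,p,0)$ it
pulls a covector $k$ of $t$ back to $(\sum k_i)\,dx+\lambda\sum k_i\,d\xi_i$.
Admissibility gives $\sum k_i=0$.

By Lemma \ref{inv} we have, locally,
$t_{(\lambda)}=\lambda^{-s}\sum(\log\lambda)^bU_b(\lambda,\cdot)$. The
substitution $(\lambda,\xi)\to(\epsilon\lambda,\xi/\epsilon)$ leaves the left
side unchanged. We may thus assume that this identity and \eqref{star} hold for
$0<\lambda<3$ and $|\lambda|<3$, respectively, and for $(x,\xi)$ in a
neighbourhood $B$ of $(p,0)$. Let $\Gamma$ be obtained from the covectors of
the $U_b$ over $|\lambda|\le2$ by forgetting $\lambda$ and its dual variable
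$\ell$. By \eqref{star} it is a closed cone, and it is conormal to $T\Delta_n$
over $T\Delta_n$. Let $\chi\in C_c^\infty(-2,2)$ equal $1$ on $[0,1]$, and let
$\phi\in C_c^\infty(B)$. Fourier inversion in $\lambda$ gives
\[
\bigl|(\phi\,U_b(\lambda,\cdot))^\wedge(\gamma)\bigr|
\le\int\bigl|(\chi\phi\,U_b)^\wedge(\ell,\gamma)\bigr|\,d\ell,
\qquad0\le\lambda\le1 .
\]
By \eqref{star} the right side is polynomially bounded in $\gamma$. It
decreases rapidly on every closed cone that avoids $\Gamma$ over $\supp\phi$.
So the $U_b(\lambda,\cdot)$ are bounded in $\mathscr D'_\Gamma(B)$, and
$\lambda^{\sigma'}t_{(\lambda)}\to0$ there for $\sigma'>s$.
\end{proof}

\begin{Lemma}\label{count}
For $\sigma\in\R$ and a distribution $c$ supported on $\Delta_n$, the following
are equivalent:
\begin{itemize}
\item[(i)] $c$ is a counterterm of order at most $\sigma-D$;
\item[(ii)] $c$ has weight $\lfloor\sigma\rfloor$;
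\item[(iii)] the covectors of $c$ are conormal, and $\sd_{\Delta_n}c\le\sigma$.
\end{itemize}
\end{Lemma}

\begin{proof}
For $c$ as in \eqref{ct} we have
\[
c(x+\lambda\xi)=\sum_\alpha\lambda^{-D-|\alpha|}\,c_\alpha(x+\lambda\xi_n)\,
\partial^\alpha\delta\bigl((\xi_i-\xi_n)_{i<n}\bigr),
\]
so (i) implies (ii). By Proposition \ref{sd}, (ii) implies (iii). Assume (iii).
Locally $c$ is a finite sum of the form \eqref{ct} with distributions
$c_\alpha$ \cite[Thm.~2.3.5]{H}. Each $c_\alpha$ is the push-forward of a
polynomial multiple of $c$ under the projection to $x_n$. It is smooth by
{\bf M3}, since $(0,\dots,0,k)$ is not conormal for $k\ne0$. Let $m$ be the
largest order that occurs. For $e=\exp$ the substitution in Lemma \ref{inv}
tends to the identity as $\lambda\to0$. The displayed formula therefore shows
that $\lambda^{D+m}c_{(\lambda)}$ has a nonzero limit. Hence $D+m\le\sigma$.
\end{proof}

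\section{Extension to the Small Diagonal and Power Counting}

\begin{proof}[Proof of the Main Theorem]
We add to {\bf P1--P5} the induction hypothesis that every $t_l$ has weight
$\lfloor\sigma(l)\rfloor$. It holds for one factor, where $t_l$ is $1$ or $0$.
Assume all this for fewer than $n$ factors, fix $l\in\N_0^n$, and put
$s=\lfloor\sigma(l)\rfloor$. Since $|\bar\nu|=2\sum\nu_{ij}$, Proposition
\ref{prod} shows that each $u^I_l$ in \eqref{uI} has weight $s$.

\emph{Local extension.} Take a chart centred at $p$ in which $g(p)$ is the
Minkowski metric and $\partial_0$ is future directed. Near $p$ all future
causal vectors lie in the cone $K=\{v\ |\ 2v^0\ge|\vec v\,|\}$. As $M$ is
strongly causal, $p$ has a neighbourhood $O$ in which $x\in J^-(y)$ implies
$y-x\in K$. The open sets
\[
\C K_I=\{x\in(\R^d)^n\ |\ x_j-x_i\notin K\text{ for }i\in I,\ j\in I^c\}
\]
then satisfy $\C K_I\cap O^n\subset\C C_I$. Since $K$ defines a partial order,
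they cover $(\R^d)^n\setminus\Delta$, as in Proposition \ref{off}. They are
stable under common translations and dilations, and the quotient of
$(\R^d)^n\setminus\Delta$ by these maps is a sphere. So there is an invariant
partition of unity $(f_I)$ subordinate to them, and
\[
t^0_l=\sum_If_I\,u^I_l\qquad\text{on }O^n\setminus\Delta_n .
\]
By Theorem \ref{ext}, $t^0_l$ has an extension to $O_p^n$, for some
neighbourhood $O_p$ of $p$, with weight $s$ at every point of $O_p$.

\emph{Existence.} Patch these extensions and $t^0_l$ by a partition of unity
subordinate to the cover of $M^n$ by the $O_p^n$ and $M^n\setminus\Delta_n$.
Then average over the simultaneous permutations of $l$ and $x$. We obtain a
symmetric family of extensions $t_l$ of $t^0_l$ with weights
$\lfloor\sigma(l)\rfloor$. Define $T_l$ by {\bf P5}. Properties {\bf P2} and
{\bf P3} hold by construction. Property {\bf P4} holds outside $\Delta_n$ by
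Proposition \ref{off}, and on $\Delta_n$ by Proposition \ref{sd} and Lemma
\ref{cone}. It implies {\bf P1}. This closes the induction, and Proposition
\ref{sd} gives \eqref{power}.

\emph{Ambiguity.} Let $(t'_l)$ be another continuation to $n$ factors which
satisfies {\bf P1--P5} and \eqref{power}. By Proposition \ref{off}, $t'_l-t_l$
is supported on $\Delta_n$. By Lemmas \ref{cone} and \ref{count} it is a
counterterm of order at most $\sigma(l)-(n-1)d$. Conversely, by the same lemmas
any symmetric family of such counterterms may be added. In particular $t'_l$
has weight $\lfloor\sigma(l)\rfloor$ too. By induction, \emph{every} system
satisfying {\bf P1--P5} and \eqref{power} up to some order fulfils our
induction hypothesis, and so can be continued.

\emph{Classification.} Consider a polynomial interaction of degree $q$. In
order $n$, the coefficient in {\bf P5} of a Wick monomial with $e$ fields is a
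combination of $t_l$ with $|l|\le nq-e$, with equality for the leading term.
It therefore admits counterterms up to the order
\[
\rho=d-e\,\frac{d-2}{2}+n\Bigl(q\,\frac{d-2}{2}-d\Bigr),
\]
which is the degree of divergence on Minkowski space. If $q(d-2)<2d$, only
finitely many orders admit counterterms, and the theory is superrenormalizable.
If $q(d-2)=2d$, the dimension $|\alpha|+e(d-2)/2$ of the counterterms is at
most $d$ in all orders, and the theory is renormalizable. If $q(d-2)>2d$, this
dimension is unbounded, and the theory is nonrenormalizable. For $d=4$ the
three cases are $q<4$, $q=4$ and $q>4$.
\end{proof}

\section{Summary and Outlook}

The proof rests on one property, the identity \eqref{wt}. The two-point
function has it because of its Hadamard form. Products inherit it because a
sum of nonzero future causal covectors cannot vanish. The extension
\eqref{def} inherits it because the map $a+r\xi$ does not depend on $\xi$ at
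$r=0$. The property also says more than \eqref{power}. By \eqref{star} the
$U_b$ depend smoothly on $\lambda$, so the renormalized time-ordered functions
have short-distance expansions to all orders in powers and logarithms.

As in \cite{BF}, the counterterms have arbitrary smooth coefficients. Reducing
them to constants times curvature terms requires the local covariance
established in \cite{HW}, which we have not addressed. It would be interesting
to know whether \eqref{def} shortens that construction as well.

\end{document}
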